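\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Dv}{\mathbf D}
\newcommand{\Rv}{\mathbf R}
\newcommand{\Cv}{\mathbf C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Kc}{\mathcal K}
\allowdisplaybreaks

\begin{document}
\title{A Short, Computer-Free Proof of the Capacity Theorems for Distributed Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed index coding, several servers, each holding some of the messages, broadcast to receivers that have side information. Liu, Sadeghi, Arbabjolfaei, and Kim gave a composite coding inner bound and a grouping polymatroidal outer bound for this problem. By solving linear programs for each instance, they found that the two bounds have the same sum-rate on all 218 four-message problems with equal link capacities. This paper gives a short, self-contained proof of the whole result. The inner bound comes from one binning lemma, and the outer bound is derived without functional dependence graphs. The linear programs are replaced by a rule that reads the sum-capacity off the side information. The converse for this rule needs only one inequality beyond the usual polymatroidal ones, and its achievability needs only single-layer binning and three small XOR codes. Every step can be checked by hand.
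\end{abstract}

\section{Introduction}

Index coding asks how much a broadcast can gain from the messages that its receivers already know. In the distributed version, messages can be coded together only if some server stores them together. This paper revisits the general bounds for that version and the sum-capacity that they determine for four messages.

\subsection{Background}

The single-server problem is due to Birk and Kol \cite{bk}. Its standard converses are the acyclic subgraph bound \cite{bbjk} and the polymatroidal bound \cite{bkl,abksw}, and composite coding was introduced in \cite{abksw}. Ong \cite{ong} found optimal single-server codes for up to five receivers by classifying side information graphs, an approach similar in spirit to the one taken here.

Multiple servers were first considered by Ong, Lim, and Ho \cite{olh}. Sadeghi, Arbabjolfaei, and Kim \cite{sak} formulated the model with one server for every set of messages. They settled the three-message problems, and solved one four-message problem by an explicit partition of the servers. Li, Ong, and Johnson \cite{loj} introduced cooperative composite coding and reported the capacity regions of 110 of the 218 four-message problems with unit links. Liu, Sadeghi, Arbabjolfaei, and Kim \cite{isit} obtained the sum-capacity of 213 of them, with achievability computed by linear programming.

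The same four authors completed the list in \cite{main}. Their main result has three parts: an inner bound \cite[Theorems~1 and~2]{main}, an outer bound \cite[Theorem~3]{main}, and the equality of the resulting sum-rates for all 218 problems \cite[Section~V]{main}. The outer bound is proved with the $\mathrm{fd}$-separation criterion of \cite{kramer,tgc}. The equality is numerical. Although \cite[Proposition~2]{main} gives a closed-form converse that is tight for 202 problems, linear programs supply the other 16 converses and all 218 lower bounds. We know of no earlier proof of the full result that avoids this computation.

\subsection{Contributions}

We prove all three parts in full generality, assuming only the basic properties of entropy and Fano's inequality.

In Section~\ref{sec:inner} we prove the inner bound (Theorem~\ref{thm:inner}). The two-layer scheme is that of \cite{abksw,loj,main}. We implement it with linear binning, a standard device \cite{csiszar}, and analyze both layers with one lemma. This covers the fractional form, whose error analysis is omitted in \cite{main}, and it yields zero-error binary linear codes.

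In Section~\ref{sec:outer} we prove the outer bound (Theorem~\ref{thm:outer}) with the set function of \cite{main}. In place of $\mathrm{fd}$-separation we use the fact that functions of independent variables are independent; a related splitting of codewords appears in \cite{olh}. We then extract from the bound a single inequality (Lemma~\ref{lem:key}) that mentions no server grouping.

The main simplification is in Section~\ref{sec:four}. There the list of 218 problems and its linear programs give way to a structural rule (Theorem~\ref{thm:four}) proved in four cases. The codes combine clique coding \cite{bk} with pairwise XOR coding along trees \cite{olh}.

We write $[n]=\{1,\dots,n\}$, $N=2^{[n]}$, and $K^c=[n]\setminus K$. For a tuple of numbers $(v_a)$ and a set $A$ of indices, $v(A)=\sum_{a\in A}v_a$.

\section{The System Model}

The messages $X_i\in\{0,1\}^{t_i}$, $i\in[n]$, are independent and uniform. Server $J\in N$ broadcasts a function $Y_J\in\{0,1\}^{r_J}$ of $X_J=(X_j,j\in J)$ over a link of finite capacity $C_J\ge0$, where $C_\emptyset=0$. For $P\subseteq N$, let $Y_P=(Y_J,J\in P)$. Receiver $i$ estimates $X_i$ from $Y_N$ and $X_{A_i}$, where $A_i\subseteq[n]\setminus\{i\}$. Put $B_i=(A_i\cup\{i\})^c$.

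The pair $(\Rv,\Cv)$ is \emph{achievable} if, for every $\epsilon>0$, there are a positive integer $r$ and a code with $t_i\ge rR_i$, $r_J\le rC_J$, and error probability at most $\epsilon$. The \emph{capacity region} $\mathscr C(\Cv)$ is the closure of the set of such $\Rv$. The \emph{sum-capacity} is the maximum of $R([n])$ over this region.

Let $T_K=\{J\in N:J\cap K\ne\emptyset\}$ and $T_{K,L}=T_K\cap T_L$. We say that $i$ \emph{knows} $j$ if $j\in A_i$. An \emph{$\ell$-cycle} is a cyclic sequence of $\ell\ge2$ distinct indices, each of which knows the next. A nonempty set of indices is
\begin{itemize}
\item \emph{acyclic} if it contains no cycle,
\item \emph{closed} if every member knows some other member, and
\item a \emph{clique} if every member knows all the other members.
\end{itemize}
A closed set always contains a cycle.

\section{The Composite Coding Inner Bound}\label{sec:inner}

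A \emph{decoding configuration} $(\Pv,\Dv)$ assigns to each receiver $i$ a set of servers $P_i\subseteq N$ and a set of messages $D_i$ with $i\in D_i\subseteq A_i^c$. Let $\Gamma_*(P)$ consist of all subsets of members of $P$, and let $\Gamma^*(M)$ consist of all supersets in $N$ of members of $M$. Put
\[
\Delta_i=D_i\cap\bigcup_{J\in P_i}J,\qquad
\Kc_i=\{K\in\Gamma_*(P_i):K\subseteq\Delta_i\cup A_i\}.
\]

\begin{theorem}[{\cite[Theorems 1 and 2]{main}}]\label{thm:inner}
Let $R_j^{\Pv,\Dv}$, $S_K^{\Pv,\Dv}$, and $C_J^{\Pv}$ be nonnegative numbers with $R_j=\sum_{\Pv,\Dv}R_j^{\Pv,\Dv}$ and $C_J=\sum_{\Pv}C_J^{\Pv}$. Suppose that, for every $(\Pv,\Dv)$ and every $i$, either $i\notin\Delta_i$ and $R_i^{\Pv,\Dv}=0$, or $i\in\Delta_i$ and
\begin{align}
R^{\Pv,\Dv}(L)&\le S^{\Pv,\Dv}(\Kc_i\cap T_L), &&L\subseteq\Delta_i,\label{eq:msg}\\
\sum_{\Dv'}S^{\Pv,\Dv'}(M)&\le C^{\Pv}(\Gamma^*(M)\cap P_i), &&M\subseteq\Gamma_*(P_i)\setminus2^{A_i}.\label{eq:idx}
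\end{align}
Then $\Rv\in\mathscr C(\Cv)$. If \eqref{eq:msg} is strict whenever its left side is positive, then $(\Rv,\Cv)$ is itself achievable.
\end{theorem}

The statements in \cite{main} assume strict inequalities and so fall under the last sentence. The bound for a \emph{fixed} configuration is the case in which only one $(\Pv,\Dv)$ carries nonzero numbers.

\begin{lemma}[Linear binning]\label{lem:bin}
Take a bipartite graph on finite sets $\Ac$ and $\Bc$ with weights $\alpha_a,\beta_b\ge0$, and let $0<\theta<1$. Let the input $u_a$ have $\lfloor\theta r\alpha_a\rfloor$ bits. Let the output $v_b$ have $\lfloor r\beta_b\rfloor$ bits and be a uniformly random $\mathbb F_2$-linear function of the inputs adjacent to $b$, independently for each $b$. Let $\Ac'\subseteq\Ac$ and $\Bc'\subseteq\Bc$ be such that the neighbors in $\Bc'$ of each $L\subseteq\Ac'$ have total weight at least $\alpha(L)$. Then, with probability tending to $1$ as $r\to\infty$, the inputs in $\Ac'$ are always determined by the outputs in $\Bc'$ and the other inputs adjacent to $\Bc'$.
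\end{lemma}

\begin{IEEEproof}
After subtracting the contribution of the other inputs, we need the linear map $u_{\Ac'}\mapsto v_{\Bc'}$ to have zero kernel. Consider the nonzero vectors whose nonzero inputs are exactly those in $L$. They exist only if $\alpha(L)>0$, and there are at most $2^{\theta r\alpha(L)}$ of them. For each one, the outputs adjacent to $L$ are independent and uniform, so it lies in the kernel with probability at most $2^{|\Bc|-r\alpha(L)}$. The union bound over these vectors and over $L$ tends to $0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:inner}]
We build one code for each $\Pv$ and concatenate them. Fix $\Pv$ and $0<\theta<1$. Give message $j$ a part $x_j^{\Dv}$ of $\lfloor\theta^2rR_j^{\Pv,\Dv}\rfloor$ bits for each $\Dv$. Let $w_K^{\Dv}$ be a random linear function of $(x_j^{\Dv},j\in K)$ with $\lfloor\theta rS_K^{\Pv,\Dv}\rfloor$ bits. Server $J$ sends a random linear function, with $\lfloor rC_J^{\Pv}\rfloor$ bits, of all the $w_K^{\Dv}$ with $K\subseteq J$.

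Whether $i\in\Delta_i$ does not depend on $\Dv$. If $i\notin\Delta_i$, receiver $i$ has nothing to decode. Otherwise we apply Lemma~\ref{lem:bin} to each layer.
\begin{enumerate}
\item Let $\Ac'$ consist of the pairs $(K,\Dv)$ with $K\in\Gamma_*(P_i)\setminus2^{A_i}$, and let $\Bc'=P_i$. A set of pairs whose first coordinates form $M$ has weight at most the left side of \eqref{eq:idx}, and its neighbors are $\Gamma^*(M)\cap P_i$. The other inputs adjacent to $P_i$ have $K\subseteq A_i$ and are known. So the receiver learns every $w_K^{\Dv}$ with $K\in\Gamma_*(P_i)$.
\item For each $\Dv$, let $\Ac'=\Delta_i$ and $\Bc'=\Kc_i$, with $\theta r$ in place of $r$. The hypothesis is \eqref{eq:msg}, and the other adjacent inputs lie in $A_i$. So the receiver learns $x_i^{\Dv}$.
\end{enumerate}
For every large $r$, some choice of the maps works in all of these finitely many applications. This gives zero-error codes whose rates tend to $\theta^2\Rv$, and $\theta\to1$ proves the first claim. In the strict case, the hypotheses still hold after all message rates are multiplied by some $\lambda>1$. Choosing $\theta^2\lambda>1$ proves the second claim.
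\end{IEEEproof}

For later use, take the fixed configuration $P_i=N$, $D_i=A_i^c$, with $S_K=C_K$. Then \eqref{eq:idx} holds because $M\subseteq\Gamma^*(M)$. As in \cite[Corollary~2]{main}, it follows that $\Rv\in\mathscr C(\Cv)$ whenever
\begin{equation}\label{eq:flat}
R(L)\le C(T_L),\qquad L\subseteq A_i^c,\quad i\in[n].
\end{equation}

\section{Outer Bounds on the Capacity Region}\label{sec:outer}

\subsection{The Grouping Polymatroidal Outer Bound}

A \emph{server grouping} is a family $P_1,\dots,P_m$ of subsets of $N$ with union $N$. For $G\subseteq[m]$, put $P_G=\bigcup_{g\in G}P_g$.

\begin{theorem}[{\cite[Theorem 3]{main}}]\label{thm:outer}
Let $(\Rv,\Cv)$ be achievable. For every server grouping there is a function $f$ on $2^{[m]}\times2^{[n]}$ such that
\begin{align}
&f(G,K)=f(G',K)\quad\text{if }P_G\cap T_K=P_{G'}\cap T_K,\tag{A1}\\
&f(\emptyset,K)=f(G,\emptyset)=0,\tag{A2}\\
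&f(G,K)\le C(P_G\cap T_K),\tag{A3}\\
&f(G,K)\le f(G',K')\quad\text{if }G\subseteq G',\ K\subseteq K',\tag{A4}\\
&f(G\cup G',K\cap K')+f(G\cap G',K\cup K')\le f(G,K)+f(G',K'),\tag{A5}\\
&f(G,K\cup K')=f(G,K)+f(G,K')\quad\text{if }K\cap K'=\emptyset,\ P_G\cap T_{K,K'}=\emptyset,\tag{A6}\\
&R_i\le f([m],B_i\cup\{i\})-f([m],B_i)=f([m],\{i\}),\quad i\in[n].\tag{A7}
\end{align}
\end{theorem}

\begin{IEEEproof}
Take a code as in the definition of achievability, with $\epsilon\le1/2$, and set
\[
rf_\epsilon(G,K)=H(Y_{P_G}\mid X_{K^c})=H(Y_{P_G},X_{K^c})-t(K^c).
\]
Outputs of servers outside $T_K$ are functions of $X_{K^c}$ and can be deleted from this expression. Hence $f_\epsilon$ satisfies (A1)--(A3). Adding outputs or conditioning on less cannot lower the entropy, which is (A4). In the second expression, $t$ is additive, joint entropy is monotone and submodular, $P_{G\cup G'}=P_G\cup P_{G'}$, and $P_{G\cap G'}\subseteq P_G\cap P_{G'}$. This gives (A5).

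For (A6), let $Z=X_{(K\cup K')^c}$, $U=Y_{P_G\cap T_K}$, and $V=Y_{P_G\cap T_{K'}}$. Once $Z$ is fixed, $U$ is a function of $X_K$ and $V$ is a function of the independent variable $X_{K'}$. Therefore
\[
H(U,V\mid Z)=H(U\mid Z,X_{K'})+H(V\mid Z,X_K),
\]
which is (A6) for $f_\epsilon$.

Finally, let $d_i=f_\epsilon([m],B_i\cup\{i\})-f_\epsilon([m],B_i)$. By independence of the messages,
\[
rd_i=t_i-H(X_i\mid Y_N,X_{A_i})\le t_i-H(X_i\mid Y_N,X_{\{i\}^c})=rf_\epsilon([m],\{i\})\le t_i.
\]
Since $t_i$ is a nonnegative integer, Fano's inequality gives $H(X_i\mid Y_N,X_{A_i})\le\eta t_i$, where $\eta$ is $\epsilon$ plus the binary entropy of $\epsilon$. Thus
\[
(1-\eta)\max\{R_i,f_\epsilon([m],\{i\})\}\le d_i\le f_\epsilon([m],\{i\}).
\]
The functions $f_\epsilon$ have a common finite domain and values in $[0,C(N)]$, so they converge along some sequence $\epsilon\to0$. The limit satisfies (A1)--(A7).
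\end{IEEEproof}

\begin{remark}
In \cite{main}, $f$ is a coordinatewise lower limit. Lower limits need not commute with sums, so a common convergent subsequence is needed to justify that step. It also carries all the linear conditions to the limit at once.
\end{remark}

\subsection{Inequalities for a Single Set Function}

From now on each server forms its own group, so we may write $f(P,K)$ for $P\subseteq N$. Let $f$ satisfy (A1)--(A7), and put $h(K)=f(N,K)$. By (A5), each $f(P,\cdot)$ is submodular. Hence (A7) gives
\begin{equation}\label{eq:rate}
R_i\le h(K\cup\{i\})-h(K),\qquad K\subseteq B_i.
\end{equation}
An acyclic set has a member that knows no other member. Removing such members one at a time, and using \eqref{eq:rate} and (A3), we obtain the acyclic bound of \cite{bbjk,sak}:
\begin{equation}\label{eq:acyclic}
R(L)\le h(L)\le C(T_L)\qquad\text{for acyclic }L.
\end{equation}
The only other converse tool that we need is the following.

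\begin{lemma}\label{lem:key}
Let $L\subseteq[n]$, choose $K_j\subseteq[n]\setminus\{j\}$ for each $j\in L$, and let $Q=\bigcup_{j\in L}T_{\{j\},K_j}$. Then
\[
h(L)\le C(Q)+\sum_{j\in L}\bigl[h(K_j\cup\{j\})-h(K_j)\bigr].
\]
\end{lemma}

\begin{IEEEproof}
Let $P=N\setminus Q$. By (A2), (A3), and (A5),
\[
h(L)\le f(Q,L)+f(P,L)\le C(Q)+\sum_{j\in L}f(P,\{j\}).
\]
No server in $P$ holds both $j$ and a member of $K_j$. So (A6), followed by (A5) for the pairs $(N,K_j\cup\{j\})$ and $(P,K_j)$, gives
\[
f(P,\{j\})=f(P,K_j\cup\{j\})-f(P,K_j)\le h(K_j\cup\{j\})-h(K_j).
\]
Substituting this bound proves the lemma.
\end{IEEEproof}

\section{The Sum-Capacity for Four Messages}\label{sec:four}

Let $n=4$ and $C_J=1$ for all $J\ne\emptyset$. Any other common link capacity rescales both bounds. We write sets without braces, as in $134$ or $ab$, and the letters $a,b,c,d$ stand for $1,2,3,4$ in some order. Let $\delta=\min_i|A_i|$. For a triple $V$, define
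\[
\gamma(V)=\begin{cases}
0&\text{if $V$ is acyclic},\\
10&\text{if $V$ is a clique},\\
6&\text{if $V$ is closed and contains a 2-cycle, but is not a clique},\\
4&\text{otherwise}.
\end{cases}
\]
Call a problem \emph{exceptional} if it can be labeled so that $A_1=\{2\}$, $A_3=\{4\}$, the pairs $12$ and $34$ are 2-cycles, and $24$ is not.

\begin{theorem}\label{thm:four}
For every four-message problem with unit link capacities, Theorems~\ref{thm:inner} and~\ref{thm:outer} give the same maximum sum-rate, and one fixed configuration with all $P_i=N$ attains it. This sum-capacity is given by Table~\ref{tab:rule}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Sum-capacity for four messages and unit links}\label{tab:rule}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|}
\hline
Case&Condition&Sum-capacity\\
\hline
1) $\delta=0$&labeled so that $A_1=\emptyset$&$15+\gamma(234)$\\
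\hline
2) $\delta=1$, some triple is acyclic&a shortest cycle has length 2&$22$\\
&a shortest cycle has length 3&$20$\\
&a shortest cycle has length 4&$56/3$\\
\hline
3) $\delta=1$, no triple is acyclic&some triple is a clique&$26$\\
&exceptional, all $|A_i|=1$&$70/3$\\
&exceptional, some $|A_i|>1$&$47/2$\\
&otherwise&$24$\\
\hline
4) $\delta\ge2$&no pair is acyclic&$32$\\
&the acyclic pairs form a nonempty star&$28$\\
&the acyclic pairs form a triangle&$26$\\
&two acyclic pairs are disjoint&$24$\\
\hline
\end{tabular}
\end{table}

These are the values listed problem by problem in \cite[Table~III]{main}. For instance, the exceptional problems are number 46 of that list, with value $70/3$, and numbers 81, 112, 115, 119, and 148, with value $47/2$. The last five are the ones left open in \cite{isit}.

\subsection{Converse Inequalities}

For $|K|=1,2,3,4$, the bound $h(K)\le C(T_K)$ reads $h(K)\le8,12,14,15$. We also use four instances of Lemma~\ref{lem:key}:
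\begin{align}
h(a)+h(b)&\le h(ab)+4, &&L=a,\ K_a=b,\label{eq:4}\\
h(a)+h(bc)&\le h(abc)+6, &&L=a,\ K_a=bc,\label{eq:6}\\
h(ab)+h(ac)+h(bc)&\le2h(abc)+8, &&L=ab,\ K_a=bc,\ K_b=ac,\label{eq:8}\\
h(24)+h(1)+h(3)&\le h(12)+h(34)+7, &&L=24,\ K_2=1,\ K_4=3.\label{eq:7}
\end{align}
The constants count the servers in $Q$. These are, in order, the servers containing $ab$; $ab$ or $ac$; $ab$, $ac$, or $bc$; and $12$ or $34$.

\subsection{Three XOR Codes}

For a clique $K$, a \emph{symbol} $z_K$ is the XOR of one fresh bit from each message in $K$. A member of $K$ that learns $z_K$ learns its own bit. The \emph{gain} of a code is the number of message bits it delivers minus the number of bits it sends. We use three codes.
\begin{itemize}
\item \emph{Clique code}, of gain $|K|-1$. A server containing the clique $K$ sends $z_K$. When $|K|=1$, this is an uncoded bit.
\item \emph{Tree code}, of gain $1$. Take a spanning tree on a closed set $V$ with $|V|\ge3$, and one symbol $z_a$ for each $a\in V$. For each edge $ab$, a server containing $ab$ sends $z_a\oplus z_b$. Any receiver that knows a message in $V$ learns all of these symbols. The edges may be arbitrary pairs in $V$.
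\item \emph{Bridge code}, of gain $2$. Suppose that $34$ is a clique and that every receiver can compute one of $z_1,z_2,z_{34}$ from its side information. A server containing $12$ sends $z_1\oplus z_2$. A server containing $34$ and some $k\in\{1,2\}$ sends $z_k\oplus z_{34}$. Every receiver learns all three symbols.
\end{itemize}
An \emph{XOR scheme} uses these codes on disjoint message bits, with rational weights that total at most $1$ at each server, and fills the remaining capacity with uncoded bits. It is realized by taking $r$ to be a common denominator of the weights. Its sum-rate is $15$ plus its total weighted gain. Weights are $1$ unless stated otherwise. The Appendix checks that the XOR schemes below satisfy \eqref{eq:msg} and \eqref{eq:idx} for a fixed configuration.

\begin{lemma}\label{lem:triple}
For every triple $V$, the sum-rate $15+\gamma(V)$ is achievable. If $\delta\ge1$, so is $16+\gamma(V)$.
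\end{lemma}

\begin{IEEEproof}
Let $V=abc$. The servers $ab,ac,bc,abc$ can gain $\gamma(V)/2$. This is trivial if $V$ is acyclic, and otherwise one of the following applies.
\begin{itemize}
\item If $V$ is a clique, four clique codes gain $1+1+1+2=5$.
\item If $V$ is not a clique but $ab$ is a 2-cycle, the servers $ab$ and $abc$ each send a symbol $z_{ab}$, for a gain of $2$. If $V$ is also closed, the tree $\{ac,bc\}$ raises the gain to $3$.
\item If $V$ has a 3-cycle and no 2-cycle, the trees $\{ab,ac\}$ and $\{bc,ab\}$ gain $2$, with server $abc$ sending the last edge.
\end{itemize}
The servers $abd,acd,bcd,abcd$ do the same, which doubles the gain. If $\delta\ge1$, then $abcd$ is closed, and the unused servers $ad,bd,cd$ form a tree that gains $1$ more.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:four}}

Let $\Sigma=R(1234)$. All upper bounds below are consequences of (A1)--(A7). All lower bounds come from \eqref{eq:flat} or from an XOR scheme.

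\medskip
\noindent\emph{Case 1: $A_1=\emptyset$.} Lemma~\ref{lem:triple} gives the lower bound. Write $234=abc$. By \eqref{eq:rate}, $R_1\le15-h(abc)$, so it suffices to show that $R(abc)\le h(abc)+\gamma(abc)$. For $\gamma=0$ this is \eqref{eq:acyclic}. The other values are covered as follows.
\begin{itemize}
\item In general, $R(abc)\le h(a)+h(b)+h(c)\le h(abc)+10$ by \eqref{eq:4} and \eqref{eq:6}.
\item If $abc$ is not a clique, some pair $bc$ is acyclic, and $R(abc)\le h(a)+h(bc)\le h(abc)+6$.
\item If $abc$ has no 2-cycle, then $2R(abc)\le h(ab)+h(ac)+h(bc)\le2h(abc)+8$ by \eqref{eq:8}.
\item If $abc$ is not closed, say $a$ knows neither $b$ nor $c$, then $R_a\le h(abc)-h(bc)$ by \eqref{eq:rate}. Also $R(bc)\le h(bc)+4$ by \eqref{eq:4}, so $R(abc)\le h(abc)+4$.
\end{itemize}

\medskip
\noindent\emph{Case 2: $\delta=1$ and some triple is acyclic.} A cycle exists because $1234$ is closed.

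Suppose that $ab$ is a 2-cycle. The acyclic triple gives $\Sigma\le14+8=22$. One of $c,d$ knows $a$ or $b$, since otherwise $cd$ would be a 2-cycle and no triple would be acyclic. Thus some triple has $\gamma\ge6$, and Lemma~\ref{lem:triple} achieves $22$.

Suppose that a shortest cycle has length 3. Lemma~\ref{lem:triple} achieves $20$. Three triples $abd,acd,bcd$ cannot all be 3-cycles, since $d$ would know exactly one member of each of $ab,ac,bc$. Hence two triples are acyclic, say $123$ and $124$, and
\[
2\Sigma=R(123)+R(124)+R(34)\le14+14+12=40.
\]

If a shortest cycle has length 4, all four triples are acyclic, so $3\Sigma\le56$. The rates $R_i=14/3$ satisfy \eqref{eq:flat} because $|A_i^c|\le3$.

\medskip
\noindent\emph{Case 3: $\delta=1$ and no triple is acyclic.} Label the problem so that $A_1=\{2\}$, using the defining labeling if it is exceptional. A cycle in $134$ cannot pass through $1$, so $34$ is a 2-cycle. By \eqref{eq:rate},
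\begin{equation}\label{eq:one}
R_1\le14-h(34).
\end{equation}

The only triple that can be a clique is $234$. If it is one, Lemma~\ref{lem:triple} achieves $26$. Adding \eqref{eq:one}, $R(34)\le h(34)+4$, and $R_2\le8$ gives the matching converse.

Assume from now on that $234$ is not a clique. Then $23$ or $24$ is acyclic, and so are both $13$ and $14$. Hence $\Sigma\le12+12=24$.

\smallskip
\emph{(a) Receiver 2 does not know 1.} Such a problem has no two disjoint 2-cycles, so it is not exceptional. For $k=3,4$, a cycle in $12k$ is either $(2,k)$ or $(1,2,k)$. Either way, $2$ knows $k$, and $k$ knows $1$ or $2$. So $123$ and $124$ are closed, and the bridge code is available. Use bridge codes on the server pairs $(12,134)$, $(123,234)$, and $(124,1234)$, the clique code at server $34$, and the trees $\{13,23\}$ and $\{14,24\}$. The gain is $6+1+2=9$, which achieves $24$.

\smallskip
In the two remaining subcases, $12$ and $34$ are both 2-cycles. The seven servers containing $12$ or $34$ each gain $1$ with a clique code. The sum-rate is then $22$ plus the gain of the four \emph{cross servers} $13,14,23,24$. Any three cross servers form a spanning tree on $1234$.

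\smallskip
\emph{(b) Receiver 2 knows 1, and the problem is not exceptional.} If each of $3,4$ knows a member of $12$, use the trees $\{13,23\}$ and $\{14,24\}$. Otherwise we may assume that $A_3=\{4\}$. Then $24$ must be a 2-cycle, and we use the clique code at server $24$ and the tree $\{13,14,23\}$. Both schemes achieve $24$.

\smallskip
\emph{(c) The problem is exceptional.} Along with \eqref{eq:one}, we have $R_3\le14-h(12)$. Since $24$ is acyclic, \eqref{eq:7} gives
\begin{equation}\label{eq:35}
\Sigma\le h(24)+h(1)+h(3)\le h(12)+h(34)+7\le35-R(13).
\end{equation}

If all $|A_i|=1$, symmetry also gives $\Sigma\le35-R(24)$, and adding the two bounds yields $3\Sigma\le70$. The four spanning trees of cross servers, each with weight $1/3$, achieve $22+4/3=70/3$.

If some $|A_v|>1$, add $\Sigma\le12+R(13)$ to \eqref{eq:35} to get $2\Sigma\le47$. Receiver $v$ forms a closed triple with the 2-cycle $12$ or $34$ that does not contain it, and the two cross servers containing $v$ form a tree on this triple. Give weight $1/2$ to that tree and to each of the two spanning trees of cross servers that omit a server containing $v$. Every cross server has total weight $1$, and the sum-rate is $22+3/2=47/2$.

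\medskip
\noindent\emph{Case 4: $\delta\ge2$.} Each $A_i^c$ is a singleton or an acyclic pair. By \eqref{eq:flat} and \eqref{eq:acyclic}, the capacity region is therefore given by $R_i\le8$ for all $i$ and $R(ab)\le12$ for all acyclic pairs $ab$. A family of pairs with no two disjoint members is empty, a star, or a triangle, so there are four possibilities.
\begin{itemize}
\item With no acyclic pair, the maximum is $32$.
\item For a nonempty star, $\Sigma\le12+8+8=28$, with equality for rate $4$ at the center and $8$ elsewhere.
\item For a triangle, $\Sigma\le18+8=26$, with equality for rate $6$ on the triangle and $8$ elsewhere.
\item With two disjoint acyclic pairs, $\Sigma\le24$, with equality when all rates are $6$.
\end{itemize}
Together with the Appendix, this proves Theorem~\ref{thm:four}.\hfill$\blacksquare$

\section{Conclusion}

The thirteen values that the sum-capacity takes on the 218 problems are explained by a few features of the side information. Lemma~\ref{lem:key} supplies every converse that the ordinary polymatroidal inequalities miss, and single-layer binning and XOR schemes supply every lower bound. Lemma~\ref{lem:key} holds for all $n$ and all link capacities, whereas the server allocations in Section~\ref{sec:four} rely on equal links. We do not know how far the same tools reach for unequal links or for five messages.

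\appendix[The XOR Schemes Lie in the Inner Bound]

Take $P_i=N$ for all $i$, so that $\Delta_i=D_i$. We give $\Dv$ and $(S_K)$ for each XOR scheme in the proof of Theorem~\ref{thm:four}. Both checks use the fact that a one-to-one map has at least as many output bits as input bits.

First suppose that $A_1=\emptyset$ and $234$ is closed. Message 1 is sent uncoded. Each of the receivers $2,3,4$ learns every message bit, because it knows a message of each tree and all but at most one message of each clique used. Let $D_1=\{1\}$ and $D_i=A_i^c$ for $i\ne1$. Let $S_K$ be the rate of the transmitted bits that involve exactly the messages in $K$. Each such bit comes from a server containing $K$, which gives \eqref{eq:idx}. For $i=1$, \eqref{eq:msg} holds because $R_1=S_{\{1\}}$. For $i\ne1$ and $L\subseteq D_i$, set the messages outside $L$ to zero. The transmitted bits that involve a message in $L$ then determine $X_L$, which gives \eqref{eq:msg}.

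In every other scheme, each receiver $i$ recovers all symbols from the outputs and the symbols $z_K$ with $K\subseteq A_i$. Indeed, trees now occur only when $\delta\ge1$, and then a receiver outside a triple knows a message in it. Let $D_i=\{i\}$, and let $S_K$ be the rate of the symbols $z_K$. Then $R_i=\sum_{K\ni i}S_K$, and every clique containing $i$ lies in $A_i\cup\{i\}$, which gives \eqref{eq:msg}. For $M\subseteq N\setminus2^{A_i}$, set the symbols $z_K$ with $K\notin M$ to zero. Only servers in $\Gamma^*(M)$ can then have nonzero outputs, and those outputs determine the remaining symbols. This gives \eqref{eq:idx}.

The strict inequalities of \cite{main}, for nonempty $L$ and $M$, lead to the same supremum. They hold when $\Rv=0$ and the $S_K$, $K\ne\emptyset$, are small and positive, and hence on the open segment from that point to any point constructed above.

\begin{remark}
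The computation in \cite{main} uses the particular decoding sets $W_i\setminus A_i$, where $W_i$ is obtained from $A_i$ by repeatedly adding any $j$ whose set $A_j$ is already included. Our proof covers this choice as well. These are exactly the decoding sets used in the first construction above and in our applications of \eqref{eq:flat}. In the second construction, the families $\{K:j\in K\subseteq A_j\cup\{j\}\}$, $j\in W_i\setminus A_i$, lie in $2^{W_i}$ and are disjoint, because $j$ is the last element of $K$ to be added. Summing $R_j=\sum_{K\ni j}S_K$ over $j\in L$ therefore gives \eqref{eq:msg} for $D_i=W_i\setminus A_i$.
\end{remark}

\end{document}
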